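\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\begin{document}
\title{Growing end-faithful spanning trees path by path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"urger and Kurkofka proved that a connected graph has an end-faithful spanning tree if it has a rayless tree-decomposition into normally spanned parts. We give a short proof from the definitions. The tree is grown greedily from finite paths, and one rule decides where each path is attached. The proof needs no rank function, no transfinite induction and no existence theorem for normal trees.

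With a different rule, the same construction proves their second theorem: such a graph has a rayless spanning tree exactly when all its ends are dominated.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A spanning tree of a graph $G$ is \emph{end-faithful} if every end of $G$ contains exactly one of its rays, up to tails. Halin's conjecture~\cite{Halin} that all connected graphs have such a tree was refuted by Seymour and Thomas~\cite{ST} and by Thomassen~\cite{Thomassen}. It does hold for graphs with a normal spanning tree, and Polat~\cite{Polat} proved it for graphs with no subdivided $\aleph_1$-branching tree. B\"urger and Kurkofka~\cite{BK} found a common generalisation of these two results, and our purpose is to give a simpler proof of it.

A rooted tree $H\subset G$ is \emph{normal} in $G$ if any two of its vertices that are joined by a path of $G$ with no inner vertex in $H$ are comparable in the tree-order of $H$. The subsets of the vertex sets of normal trees are \emph{normally spanned} in $G$. Following~\cite{BK}, we say that $G$ is \emph{normally traceable} if it is connected and has a tree-decomposition whose decomposition tree is rayless and whose parts are normally spanned in $G$.

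\begin{customthm}{1}[B\"urger and Kurkofka~\cite{BK}]
Let $G$ be normally traceable. Then $G$ has an end-faithful spanning tree.
\end{customthm}

The proof in~\cite{BK} first characterises the normally traceable graphs by an ordinal rank. It then uses transfinite induction to find spanning trees of overlapping subgraphs, reroutes these trees through prescribed rays, and glues pieces of them together. It relies on Jung's characterisation of the normally spanned sets~\cite{Jung} and on two lemmas about ends and trees from~\cite{SC1}.

We use none of these ingredients. Instead we extend a given tree greedily, adding one finite path to each remaining component at a time, and never remove an edge. If possible, a path is attached to the given tree at a vertex that none of its predecessors has used; otherwise it is attached to its immediate predecessor. The first case avoids second rays in the ends that are already represented, and the second case produces one ray in each new end. We do this once for each level of the tree-decomposition.

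If we always attach at the oldest available vertex instead, we obtain the second theorem of~\cite{BK}. Its original proof rests on~\cite[Theorem~1]{SC3}, which has a six-page proof of its own and is not needed here.

\begin{customthm}{2}[B\"urger and Kurkofka~\cite{BK}]
Let $G$ be normally traceable. Then $G$ has a rayless spanning tree if and only if it has no undominated end.
\end{customthm}

Extending a tree finitely into each remaining component is the classical way to build normal trees; see~\cite{Jung}, \cite[Theorem~8.2.4]{Diestel} and, closest to our version, Pitz~\cite{PitzUnified}. There, the extension is attached to the highest neighbour of the component. Pitz~\cite{PitzTD} also uses an increasing sequence of trees, whose rays are identified by nested components, to represent the undominated ends of a graph. Working upwards from the root part of the decomposition corresponds to the induction in~\cite{BK}. Our contribution lies in the attachment rules, and in the observation that they allow the greedy method to start from an arbitrary tree.

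Section~\ref{sec:tools} contains the definitions and two elementary lemmas, and Section~\ref{sec:grow} describes the construction. Theorem~1 is proved in Section~\ref{sec:faithful} and Theorem~2 in Section~\ref{sec:rayless}.

\section{Tools and terminology}\label{sec:tools}

\noindent Our notation follows~\cite{Diestel}. Throughout, $G$ is a connected graph. For an end $\omega$ of $G$ and a finite set $S\subset V(G)$, we write $C(S,\omega)$ for the component of $G-S$ in which the rays of $\omega$ have tails. For a subgraph or vertex set $M$, let $\partial M$ be the set of ends $\omega$ such that $C(S,\omega)$ meets $M$ for every finite $S$. If a ray meets $M$ infinitely often, then its end lies in $\partial M$.

Call a tree $T\subset G$ \emph{faithful} if every end in $\partial T$ contains a ray of $T$, and any two rays of $T$ that are equivalent in $G$ share a tail. A single vertex is a faithful tree, and a faithful spanning tree is end-faithful.

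Both lemmas of this section are standard observations, which we prove for completeness.

\begin{lemma}\label{lem:least}
If a connected subgraph $K\subset G$ meets a normal tree $H\subset G$, then $V(K)\cap V(H)$ has a least element in the tree-order of $H$.
\end{lemma}

\begin{proof}
Let $v$ be a minimal element, and follow any path in $K$ from $v$. Consecutive vertices $x,y$ of $H$ on this path are comparable. If $x\ge v$, then $y$ is comparable with $v$, so $y\ge v$ by minimality. Hence all the vertices of $H$ on the path are at least $v$.
\end{proof}

\begin{lemma}\label{lem:levels}
If $G$ is normally traceable, then $V(G)$ is a union of sets $U_0,U_1,\ldots$ such that
\begin{enumerate}
\item $U_n\cap V(K)$ is normally spanned in $G$ whenever $K\subset G$ is connected and avoids $U_0,\ldots,U_{n-1}$;
\item every ray of $G$ meets some $U_n$ infinitely often.
\end{enumerate}
\end{lemma}

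\begin{proof}
Root the decomposition tree, and let $U_n$ be the union of the parts at height $n$. The nodes whose parts meet a given connected subgraph $K$ form a subtree, so there is a least such node $t(K)$. In~(i), the only part at height $n$ that can meet $K$ is that of $t(K)$. For~(ii), let $R_0\supset R_1\supset\cdots$ be the tails of a ray. Then $t(R_0)\le t(R_1)\le\cdots$. As the decomposition tree is rayless, this sequence is eventually constant, so one part meets every tail.
\end{proof}

\section{Growing trees}\label{sec:grow}

\noindent Let a tree $T_0\subset G$ and a set $U\subset V(G)$ be given, and suppose that
\begin{equation}\tag{$*$}\label{eq:hyp}
U\cap V(K)\text{ is normally spanned in $G$ for every component $K$ of }G-T_0.
\end{equation}
For each of these components fix a normal tree that contains $U\cap V(K)$.

We construct trees $T_0\subset T_1\subset\cdots$ as follows. The components of $G-T_n$ that meet $U$ are the \emph{regions of stage} $n$. Let $K$ be one of them, and let $H$ be the normal tree fixed for the component of $G-T_0$ that contains $K$. Choose an \emph{anchor} $a_K\in N(K)$, by a rule to be specified later. Then choose a path $P_K$ that starts at $a_K$, continues inside $K$, and ends at the least vertex of $H$ in $K$, which exists by Lemma~\ref{lem:least}. Adding all these paths to $T_n$ gives a tree $T_{n+1}$. Finally, let $T:=\bigcup_n T_n$.

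\begin{lemma}\label{lem:cover}
However the anchors are chosen, the tree $T$ contains $U$.
\end{lemma}

\begin{proof}
A vertex $u\in U$ outside $T$ would lie in a region of every stage. The paths of these regions would end at infinitely many distinct vertices, all below $u$ in the same normal tree. This is impossible.
\end{proof}

A \emph{chain} is a finite or infinite sequence $K_0\supset K_1\supset\cdots$ in which $K_n$ is a region of stage $n$. Every region is the last term of a unique finite chain. When a chain is given, we abbreviate $P_{K_n}$ and $a_{K_n}$ to $P_n$ and $a_n$. Since $K_n$ is connected and $K_{n+1}$ is a component of $K_n-P_n$,
\begin{equation}\label{eq:nbhd}
N(K_{n+1})\subset N(K_n)\cup V(P_n)\qquad\text{and}\qquad N(K_{n+1})\text{ meets }P_n-a_n.
\end{equation}
In particular, every neighbour of $K_n$ lies in $T_0$ or on one of $P_0,\ldots,P_{n-1}$.

Call a ray of $T$ \emph{old} if it has a tail in $T_0$, and \emph{new} otherwise. The finite paths $P_K-a_K$ partition the vertices of $T-T_0$. If we root $T$ in $T_0$, then the parent of each vertex of $P_K-a_K$ is its predecessor on $P_K$. Hence every new ray has a tail of the form
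\begin{equation}\label{eq:ray}
a_{L_1}P_{L_1}a_{L_2}P_{L_2}a_{L_3}\ldots\qquad\text{with }a_{L_{j+1}}\in P_{L_j}-a_{L_j}\text{ for all }j.
\end{equation}
Here the regions $L_j$ have strictly increasing stages, and $L_{j+1}\subset L_j$ because $L_{j+1}$ has a neighbour in $L_j$. So the ray has a tail in every $L_j$.

\section{End-faithful spanning trees}\label{sec:faithful}

\noindent Theorem~1 will follow by repeated application of the next lemma.

\begin{lemma}\label{lem:faithful}
If $T_0$ is faithful and $U$ satisfies~\eqref{eq:hyp}, then $T_0$ extends to a faithful tree that contains $U$.
\end{lemma}

\begin{proof}
We construct $T$ as in Section~\ref{sec:grow}. Call a region $K_n$, with chain $K_0,\ldots,K_n$, \emph{enclosed} if all its neighbours lie on $P_0\cup\cdots\cup P_{n-1}$. Regions of stage $0$ are not enclosed, since $G$ is connected. Our rule for the anchors is this:
\begin{quote}
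If $K_n$ is not enclosed, choose $a_n$ outside $P_0\cup\cdots\cup P_{n-1}$, and hence in $T_0$.\\
If $K_n$ is enclosed, choose $a_n$ on $P_{n-1}-a_{n-1}$.
\end{quote}
By~\eqref{eq:nbhd} these choices are possible, and every region inside an enclosed region is enclosed. So there are two types of infinite chains:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item No $K_n$ is enclosed. Then the paths $P_n$ are disjoint and start in $T_0$.
\item From some first index $m$ on, every $K_n$ is enclosed. Then $a_mP_ma_{m+1}P_{m+1}\ldots$ is a ray in $T$, which we call the \emph{ray of the chain}.
\end{enumerate}
In either type, every vertex lies on only finitely many $P_n$. By Lemma~\ref{lem:cover} it remains to check the two conditions for $T$ to be faithful.

\medskip
\noindent\emph{Equivalent rays of $T$ share a tail.}
Consider a new ray, with end $\omega$ and a tail as in~\eqref{eq:ray}. As $a_{L_{j+1}}\notin T_0$, the rule shows that $L_{j+1}$ is enclosed and that $L_j$ immediately precedes it in its chain. Thus our ray shares a tail with the ray of a chain $(K_n)$ of type~(b). For all large $n$, the set $N(K_n)$ is finite and
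\[
K_n=C(N(K_n),\omega).
\]
So every ray in $\omega$ has a tail in every $K_n$. It follows that $\omega$ contains no old ray, and that $\omega$ determines the chain. Hence all the rays of $T$ in $\omega$ share tails. Two equivalent old rays share a tail because $T_0$ is faithful.

\medskip
\noindent\emph{Every end $\omega\in\partial T$ contains a ray of $T$.}
As $T_0$ is faithful, we may assume that $\omega\notin\partial T_0$. Choose a finite set $S_0$ such that $C(S_0,\omega)$ avoids $T_0$. Recursively, given a finite set $S_n$ such that $C(S_n,\omega)$ avoids $T_n$, let $K_n$ be the component of $G-T_n$ that contains $C(S_n,\omega)$. It meets $T$, so it is a region. Put $S_{n+1}:=S_n\cup V(P_n)$; then $C(S_{n+1},\omega)\subset K_n-P_n$ avoids $T_{n+1}$. This defines an infinite chain.

We claim that, for every finite $S$, the component $C(S,\omega)$ contains infinitely many of the paths $P_n$. Suppose not. Only finitely many $P_n$ meet $S$, so there is a $k$ such that $C(S,\omega)$ avoids $P_n$ for all $n\ge k$. Consider $D:=C(S\cup S_k,\omega)\subset K_k$. If $D\subset K_n$ with $n\ge k$, then $D$ lies in a component of $K_n-P_n$, and this is $K_{n+1}$ because $D$ meets $C(S_{n+1},\omega)$. So $D$ lies in every $K_n$ and avoids $T$, contrary to $\omega\in\partial T$.

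For $S=S_0$ the claim rules out type~(a). So the chain has type~(b), and by the claim every $C(S,\omega)$ contains infinitely many vertices of its ray. This ray therefore belongs to $\omega$.
\end{proof}

\begin{customthm}{1}
Let $G$ be normally traceable. Then $G$ has an end-faithful spanning tree.
\end{customthm}

\begin{proof}
Take $U_0,U_1,\ldots$ from Lemma~\ref{lem:levels}, and let $F_0$ be a single vertex. If $F_n$ is a faithful tree that contains $U_0,\ldots,U_{n-1}$, then $F_n$ and $U_n$ satisfy~\eqref{eq:hyp} by Lemma~\ref{lem:levels}~(i). So Lemma~\ref{lem:faithful} extends $F_n$ to a faithful tree $F_{n+1}$ that contains $U_n$. The union $F$ of these trees is a spanning tree of $G$.

By Lemma~\ref{lem:levels}~(ii), every ray of $G$ meets some $F_n$ infinitely often. Hence every end of $G$ lies in some $\partial F_n$, and so contains a ray of $F$. Moreover, a ray of $F$ that meets the subtree $F_n$ infinitely often has a tail in it. So any two equivalent rays of $F$ have tails in a common $F_n$, and therefore share a tail.
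\end{proof}

\section{Rayless spanning trees}\label{sec:rayless}

\noindent We now change the rule for the anchors. A vertex $d$ \emph{dominates} a ray, and its end, if no finite subset of $V(G-d)$ separates $d$ from a tail of the ray. The proof below recognises undominated rays by disjoint finite separators, as Diestel and K\"uhn do in~\cite{DK}.

\begin{lemma}\label{lem:rayless}
If $U$ satisfies~\eqref{eq:hyp}, then $T_0$ extends to a tree that contains $U$ and in which every new ray is undominated in $G$.
\end{lemma}

\begin{proof}
Construct $T$ as in Section~\ref{sec:grow}, always choosing $a_K\in N(K)\cap V(T_i)$ with $i$ as small as possible. Then $T$ contains $U$ by Lemma~\ref{lem:cover}.

Consider a new ray $R$ with a tail as in~\eqref{eq:ray}, and let $n_j$ be the stage of $L_j$. The anchor of $L_{j+1}$ is not in $T_{n_j}$, so by our rule
\[
S_j:=N(L_{j+1})\subset V(T_{n_{j+1}})\setminus V(T_{n_j}).
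\]
Thus the sets $S_j$ are disjoint. They avoid $T_0$, so they are finite by~\eqref{eq:nbhd}. Given any vertex $d$, choose a $d$--$T_0$ path in $G$ and a set $S_j$ that misses it. The component $L_{j+1}$ of $G-S_j$ contains a tail of $R$. It avoids $T_0$, so it does not contain $d$. Hence $d$ does not dominate $R$.
\end{proof}

\begin{customthm}{2}
Let $G$ be normally traceable. Then $G$ has a rayless spanning tree if and only if it has no undominated end.
\end{customthm}

\begin{proof}
The forward implication is well known. By the star-comb lemma~\cite[Lemma~8.2.2]{Diestel}, for every infinite vertex set $W$ in a connected rayless graph there is a subdivided infinite star with all its leaves in $W$. Apply this in a rayless spanning tree to the vertex set of a ray of $G$. The centre of the star dominates that ray.

Conversely, suppose that all ends are dominated. Construct $F_0\subset F_1\subset\cdots$ as in the proof of Theorem~1, using Lemma~\ref{lem:rayless} in place of Lemma~\ref{lem:faithful}. No step creates a new ray, so every $F_n$ is rayless. As before, their union is a spanning tree each of whose rays has a tail in some $F_n$. Hence it is rayless too.
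\end{proof}

\section*{Outlook}

\noindent The proof of Theorem~1 may start from any faithful tree $F_0$, for instance from a prescribed ray. So in a normally traceable graph, every faithful tree extends to an end-faithful spanning tree. Uncountable complete graphs have this property as well: add a ray if the tree is finite, and then attach all other vertices as leaves. However, they are not normally traceable~\cite{BK}.

\begin{problem}
In which connected graphs does every faithful tree extend to an end-faithful spanning tree?
\end{problem}

\end{document}
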